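\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{booktabs,array}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,
  urlcolor=blue!55!black}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A (zero rows and tall matrices)}
\newtheorem*{thmB}{Theorem B (determinantal rigidity)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\ones}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
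\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}
\title{An Elementary Proof of Determinantal Rigidity\\for Dependence Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider a function of an \(n\times m\) joint distribution that is zero at
independence and never increases when the row variable passes through a
channel. Kong proved two structural theorems about such dependence measures.
If the function is \(C^1\) up to the boundary of the simplex, it is zero at
every distribution with an empty row, and everywhere when \(n>m\). If it is a
polynomial and \(n\le m\), it agrees on the simplex with an element of the
square of the ideal of maximal minors. Unless it is zero, it then has degree at
least \(2n\), so that estimating it without bias takes \(2n\) samples. For
\(n<m\), the original proof relies on a theorem of commutative algebra: the
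square of that ideal is primary.

We give a short, self-contained proof of both theorems at full strength. The
first follows from the mean value theorem and two families of channels, and it
turns out not to need continuity of the derivative. The second follows from one
long division by a squared characteristic polynomial and one orthogonal
projection. We use no localization, irreducibility, unique factorization,
Nullstellensatz, or theory of determinantal ideals.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much algebra does it take to see that the data processing inequality (DPI)
forces a polynomial dependence measure to be built from products of two
determinants? We show that long division and linear algebra are enough.

Record the joint law of two finite random variables as an \(n\times m\) matrix
\(U\). Passing the row variable through a channel replaces \(U\) by \(TU\),
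where \(T\) is column-stochastic. A dependence measure \(F\) should satisfy
\(F(TU)\le F(U)\), and it should be zero when the two variables are
independent. Polynomial measures matter because the mean of any statistic of
\(d\) independent draws from \(U\) is a polynomial in \(U\) of degree at most
\(d\). In multi-task peer prediction the statistic is a payment, \(d\) is the
number of tasks, and DPI says that garbling one's signal does not pay.

The basic example is \((\det U)^2\), of degree \(2n\)~\cite{Kong20}.
Kong~\cite{Kong26} proved that its main features are forced: no nonzero
polynomial measure has smaller degree, every polynomial measure is a
combination of products of two maximal minors, and only the zero measure exists
when \(n>m\). Her bounds on samples and tasks, and her impossibility results
for independence-faithful measures and for channels that change the alphabet,
all rest on the two theorems below. Our contribution is a simpler proof of
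them.

\subsection{Main results}

Let \(n,m\ge2\). Let \(\tau(U)\) be the sum of the entries of \(U\), and let
\(\Delta_{n,m}\) consist of the nonnegative \(n\times m\) matrices with
\(\tau=1\). A \emph{channel} is a nonnegative \(n\times n\) matrix whose
columns sum to one. The two conditions on \(F:\Delta_{n,m}\to\R\) are
\begin{align}
 F(TU)&\le F(U)&&\text{for all \(U\in\Delta_{n,m}\) and all channels \(T\)},
 \tag{DPI}\label{eq:dpi}\\
 F(U)&=0&&\text{for all \(U\in\Delta_{n,m}\) of rank one}.
 \tag{IZ}\label{eq:iz}
\end{align}

\begin{thmA}
Let \(F\) satisfy \eqref{eq:dpi} and \eqref{eq:iz}, and suppose that it has a
\(C^1\) extension to an open set containing \(\Delta_{n,m}\). Then \(F(U)=0\)
for each \(U\in\Delta_{n,m}\) with a zero row. When \(n>m\), the function \(F\)
is identically zero.
\end{thmA}

We prove this under a weaker hypothesis: it is enough that \(F\) have a
gradient, in the sense of Definition~\ref{def:gradient}, at the distributions
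with a zero row.

For the second theorem, let \(I_n\subseteq\R[U_{i\alpha}]\) denote the ideal
whose generators are the \(n\times n\) minors of \(U\).

\begin{thmB}
Let \(2\le n\le m\), and let \(F\) be a real polynomial that satisfies
\eqref{eq:dpi} and \eqref{eq:iz}. Then
\[
 F\in I_n^2+(\tau-1).
\]
In particular, when \(n=m\), the polynomial \(F\) agrees on the simplex with a
polynomial multiple of \((\det U)^2\). Unless \(F\) is zero on the whole
simplex, \(\deg F\ge2n\), and \(\det(UU^\top)\) achieves this degree.
\end{thmB}

\paragraph{The idea for zero rows.}
At a distribution with an empty row, DPI says two things about the gradient.
New mass is worth at least as much in the empty row as in any other row, since
that row can be merged away. Yet moving a fraction of all the existing mass
into the empty row gains nothing, since this is an erasure. Together these
force the derivative to vanish along a segment that ends at an independent
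distribution.

\paragraph{The idea for rigidity.}
After homogenization, \(F\) and its gradient vanish at all matrices of rank
less than \(n\). The main task is to pass from this pointwise statement to
membership in \(I_n^2\). For square matrices we count roots on the lines
\(T+s\,\Id\). For rectangular matrices we subtract the orthogonal projection
onto \(I_n^2\), leaving a residual \(f\), and fix a matrix \(U\). The squared
norm of the polynomial \(T\mapsto f(TU)\) equals the inner product of \(f\)
with \(X\mapsto f(XU^\top U)\). The square case puts this last polynomial in
\(I_n^2\), so the inner product is zero, and hence \(f(U)=0\).

The table compares the two proofs where they differ.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}P{0.17\linewidth}P{0.45\linewidth}P{0.30\linewidth}@{}}
\toprule
Step & Proof in \cite{Kong26} & Proof here\\
\midrule
Zero rows
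& Reversible merging, a limit of derivatives at split distributions, and
  approximation by distributions positive off one row
& Two inequalities at one point\\
Second-order vanishing
& Schur coordinates in a localized ring, the localized minor ideal, and an
  explicit open patch
& Products \(AB\) of positive matrices\\
\(n=m\)
& Irreducibility of the determinant, Gauss's lemma, unique factorization
& Division by \(\det(T+s\,\Id)^2\)\\
\(n<m\)
& \(I_n\) is prime and \(I_n^2\) is primary, quoted from \cite{BV88}
& One orthogonal projection\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Related work}\label{sec:related}

\paragraph{Dependence measures and peer prediction.}
Theorems A and B are due to Kong~\cite{Kong26}, and we know of no other proof
of them in full. We keep her overall plan and several of her ideas. These are
comparing each row of the gradient with the empty row, moving along a segment
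to a one-row distribution, spreading zeros by garbling, homogenizing, and
obtaining second-order vanishing from local minima on an open set. The
sharpness example and its verification are also taken from that paper. Aznag,
Bowers, Cummings, Hartline, vonAllmen and Waggoner~\cite{ABCHVW26} had treated
\(2\times2\) distributions under DPI on both sides. They too use nonnegativity
to obtain a second factor of the determinant.

\paragraph{First-order conditions for garbling.}
Cheng and Kim~\cite{CK24} characterize Blackwell monotonicity through
derivatives in the directions that replace one signal by another. Our
inequality~\eqref{eq:erase} is a sum of their signal-replacement inequalities,
taken at a boundary point. The way we combine it with~\eqref{eq:merge} is the
complementary slackness argument of linear programming.

\paragraph{Determinantal ideals and inner products.}
The statement of Proposition~\ref{prop:rect} is classical. It expresses the
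equality of the symbolic and ordinary squares of \(I_n\); see
Trung~\cite{Trung79}, De~Concini, Eisenbud and Procesi~\cite{DEP80}, and Bruns
and Vetter~\cite{BV88}. The last two treatments are built on the straightening
law for minors. The inner product that we use instead, and the splitting of a
form into a part in an ideal and a part orthogonal to it, go back to
Fischer~\cite{Fischer18}. The adjoint identity~\eqref{eq:adjoint} is also
standard; see Reznick~\cite{Reznick92}. Reducing a question about \(m\) vectors
in \(\R^n\) to one about \(n\) vectors is an old theme of invariant theory, due
to Capelli and Weyl~\cite{Weyl39,KP96}. We do not know a reference for the
proofs of Lemma~\ref{lem:square} and Proposition~\ref{prop:rect} given here,
though they may be familiar to specialists. None of the works in this
subsection is needed to check the proofs.

\paragraph{Organization.}
Section~\ref{sec:setup} fixes notation. Section~\ref{sec:zero} proves
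Theorem~A, and Section~\ref{sec:rigidity} proves Theorem~B.
Section~\ref{sec:discussion} comments on the scope of the method.

\section{Set up}\label{sec:setup}

For matrices of equal size, put
\(\ip XY=\sum_{i,\alpha}X_{i\alpha}Y_{i\alpha}\). We write \(e_i\in\R^n\) and
\(e_\alpha\in\R^m\) for standard basis vectors, \(\ones\in\R^n\) for the
all-ones vector, and \(\Id\) for an identity matrix. A \emph{form} of degree
\(d\) is a real homogeneous polynomial of degree \(d\), or zero. We will use
the fact that a real polynomial vanishing on a nonempty open set is zero.

The channel \(E_i=e_i\ones^\top\) sends every state to state \(i\). For
\(U\in\Delta_{n,m}\), the matrix \(E_iU\) has the same column sums as \(U\) and
has rank one. So \eqref{eq:dpi} and \eqref{eq:iz} give
\begin{equation}\label{eq:nonneg}
 F(U)\ge F(E_iU)=0.
\end{equation}

\begin{definition}[Gradient on the simplex]\label{def:gradient}
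A matrix \(G\in\R^{n\times m}\) is a \emph{gradient} of \(F\) at
\(Z\in\Delta_{n,m}\) if, for each \(V\in\Delta_{n,m}\),
\[
 F\bigl((1-t)Z+tV\bigr)=F(Z)+t\ip G{V-Z}+o(t)\qquad\text{as }t\downarrow0.
\]
\end{definition}

If \(F\) has a \(C^1\) extension, the ordinary gradient of the extension is a
gradient in this sense at every point. This applies in particular to
polynomials.

\section{Zero rows and the case \texorpdfstring{\(n>m\)}{n>m}}\label{sec:zero}

Throughout this section, \(F\) satisfies \eqref{eq:dpi} and \eqref{eq:iz} and
has a gradient at every point of \(\Delta_{n,m}\) with a zero row.

\begin{theorem}[Zero rows]\label{thm:zero}
If row \(r\) of \(U\in\Delta_{n,m}\) is zero, then \(F(U)=0\).
\end{theorem}

\begin{proof}
Choose \(p\ne r\) and put \(W=E_pU\), so that \(F(W)=0\). Row \(r\) is zero on
the whole closed segment from \(W\) to \(U\), so \(F\) is differentiable along
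that segment. By the mean value theorem, \(F(U)=\ip G{U-W}\), where \(G\) is a
gradient at some point
\[
 Z=\theta U+(1-\theta)W,\qquad 0<\theta<1.
\]
Put \(K_{i\alpha}=G_{r\alpha}-G_{i\alpha}\). Since \(U\) and \(W\) have the
same column sums,
\begin{equation}\label{eq:mvt}
 F(U)=\ip KW-\ip KU.
\end{equation}

\emph{Merging.} The channel that sends state \(r\) to state \(i\), and fixes
the other states, leaves \(Z\) unchanged. So for \(0\le t\le1\),
\eqref{eq:dpi} gives
\[
 F\bigl((1-t)Z+te_ie_\alpha^\top\bigr)\le
 F\bigl((1-t)Z+te_re_\alpha^\top\bigr).
\]
Comparing first-order terms in \(t\) yields \(G_{i\alpha}\le G_{r\alpha}\),
that is,
\begin{equation}\label{eq:merge}
 K_{i\alpha}\ge0\qquad\text{for all }i,\alpha.
\end{equation}

\emph{Erasing.} The channel \((1-t)\Id+tE_r\) gives
\(F\bigl((1-t)Z+tE_rZ\bigr)\le F(Z)\). Its first-order term yields
\begin{equation}\label{eq:erase}
 \ip KZ=\ip G{E_rZ-Z}\le0.
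\end{equation}

By \eqref{eq:merge}, the numbers \(\ip KU\) and \(\ip KW\) are nonnegative. By
\eqref{eq:erase}, their average with positive weights \(\theta\) and
\(1-\theta\) is at most zero. Both are therefore zero, and \eqref{eq:mvt} gives
\(F(U)=0\).
\end{proof}

The next statement settles the tall case. Apart from \eqref{eq:nonneg}, it is
all that Section~\ref{sec:rigidity} needs to know about data processing.

\begin{corollary}[Thin products]\label{cor:thin}
Suppose \(U=AB\in\Delta_{n,m}\), where \(A\in\R^{n\times k}\) and
\(B\in\R^{k\times m}\) are nonnegative and \(k<n\). Then \(F(U)=0\). In
particular, \(F\equiv0\) if \(n>m\).
\end{corollary}

\begin{proof}
Write column \(j\) of \(A\) as \(a_jq_j\), with \(a_j\ge0\) a scalar and
\(q_j\) a probability vector. Let \(T\) be any channel whose first \(k\)
columns are \(q_1,\dots,q_k\). Let \(V\in\R^{n\times m}\) have row \(j\) equal
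to \(a_j\) times row \(j\) of \(B\) for \(j\le k\), and zero for \(j>k\). Then
\(TV=U\) and \(\tau(V)=\tau(TV)=1\), so \(V\) is a distribution with a zero
row. Hence \(0\le F(U)\le F(V)=0\). If \(n>m\), every \(U\) has such a
factorization, with \(A=U\) and \(B=\Id\).
\end{proof}

This proves Theorem~A.

\section{Rigidity by division and projection}\label{sec:rigidity}

Now let \(2\le n\le m\). Say that a polynomial \(f\) on \(\R^{n\times m}\)
\emph{vanishes doubly} if
\[
 f(X)=0\quad\text{and}\quad\nabla f(X)=0
 \qquad\text{for every real \(X\) with \(\rank X<n\)}.
\]
These polynomials form a vector space, which contains \(I_n^2\) by the product
rule. We show that the homogenization of \(F\) vanishes doubly, and then that
every doubly vanishing form lies in \(I_n^2\).

\subsection{From thin products to double vanishing}

Let \(F\) be a nonzero polynomial of degree \(d\) satisfying \eqref{eq:dpi} and
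\eqref{eq:iz}, and let \(F_k\) be its homogeneous part of degree \(k\). Put
\begin{equation}\label{eq:homog}
 H=\sum_{k=0}^d\tau^{d-k}F_k.
\end{equation}
This is a form of degree \(d\) with \(H-F\in(\tau-1)\), and
\(H(X)=\tau(X)^dF\bigl(X/\tau(X)\bigr)\) when \(\tau(X)>0\).

\begin{lemma}[Double vanishing]\label{lem:double}
The form \(H\) vanishes doubly.
\end{lemma}

\begin{proof}
Let \(A\in\R^{n\times(n-1)}\) and \(B\in\R^{(n-1)\times m}\) have positive
entries. Corollary~\ref{cor:thin}, applied to \(AB/\tau(AB)\), gives
\(H(AB)=0\). The matrix \(AB\) lies in the open set of entrywise positive
matrices, on which \(H\ge0\) by \eqref{eq:nonneg}. It is thus a local minimum,
and \((\nabla H)(AB)=0\). Both equations are polynomial in \((A,B)\) and hold
on a nonempty open set, so they hold for all real \(A\) and \(B\). Every matrix
of rank less than \(n\) is such a product.
\end{proof}

\subsection{Square matrices: counting roots}

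\begin{lemma}[Division]\label{lem:square}
If a polynomial \(h\) on \(\R^{n\times n}\) vanishes doubly, then
\(h(T)=(\det T)^2g(T)\) for some polynomial \(g\).
\end{lemma}

\begin{proof}
As a polynomial in \(s\), the square \(\det(T+s\,\Id)^2\) is monic of degree
\(2n\). Long division therefore gives polynomials \(q\) and \(\rho\) in \(s\)
and the entries of \(T\) such that
\[
 h(T+s\,\Id)=\det(T+s\,\Id)^2\,q(T,s)+\rho(T,s),
 \qquad \deg_s\rho<2n.
\]
For every \(T\) close to \(\diag(1,\dots,n)\), the polynomial
\(\det(T+s\,\Id)\) changes sign \(n\) times, so it has \(n\) distinct real
roots. At each root the matrix \(T+s\,\Id\) is singular, so the left side and
its derivative in \(s\) vanish there. Thus \(\rho(T,\cdot)\) has \(n\) distinct
double roots and degree less than \(2n\), and it must be zero. As this holds
for an open set of \(T\), the polynomial \(\rho\) is zero. Now set \(s=0\).
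\end{proof}

\subsection{Rectangular matrices: an orthogonal projection}

A form \(f\) of degree \(d\) on \(\R^N\) is determined by its constant tensor
of \(d\)-th derivatives,
\(D^df=(\partial_{j_1}\cdots\partial_{j_d}f)_{j_1,\dots,j_d}\in(\R^N)^{\otimes d}\).
The Euclidean inner product of these tensors,
\[
 [f,g]=\ip{D^df}{D^dg},
\]
is therefore an inner product on the forms of degree \(d\). If
\(L:\R^{M}\to\R^N\) is linear, the chain rule gives
\(D^d(f\circ L)=(L^\top)^{\otimes d}D^df\). Hence, for every form \(h\) of
degree \(d\) on \(\R^M\),
\begin{equation}\label{eq:adjoint}
 [f\circ L,\,h]
 =\ip{(L^\top)^{\otimes d}D^df}{D^dh}
 =\ip{D^df}{L^{\otimes d}D^dh}
 =[f,\,h\circ L^\top].
\end{equation}

\begin{proposition}[Projection]\label{prop:rect}
Every doubly vanishing form on \(\R^{n\times m}\) belongs to \(I_n^2\).
\end{proposition}

\begin{proof}
Let the form have degree \(d\), and subtract from it its orthogonal projection
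onto the space of degree-\(d\) forms in \(I_n^2\). The residual \(f\) is
orthogonal to that space and still vanishes doubly. We show that \(f(U)=0\) for
each fixed \(U\in\R^{n\times m}\).

Define \(L:\R^{n\times n}\to\R^{n\times m}\) by \(L(T)=TU\). Its transpose is
\(L^\top(X)=XU^\top\). Since \(L\) takes singular matrices to matrices of rank
less than \(n\), the form \(h=f\circ L\) vanishes doubly, by the chain rule.
Lemma~\ref{lem:square} gives \(h(T)=(\det T)^2g(T)\), and so
\[
 (h\circ L^\top)(X)=\det(XU^\top)^2\,g(XU^\top).
\]
By the Cauchy--Binet formula, \(\det(XU^\top)\) is a linear combination of the
\(n\times n\) minors of \(X\), with the corresponding minors of \(U\) as
coefficients. Thus \(h\circ L^\top\) is a degree-\(d\) form in \(I_n^2\), and
\(f\) is orthogonal to it. By \eqref{eq:adjoint},
\[
 [h,h]=[f\circ L,\,h]=[f,\,h\circ L^\top]=0.
\]
Therefore \(h=0\), and \(f(U)=h(\Id)=0\).
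\end{proof}

\subsection{The degree bound and its sharpness}

\begin{proof}[Proof of Theorem B]
We may assume that \(F\) is a nonzero polynomial. By Lemma~\ref{lem:double} and
Proposition~\ref{prop:rect}, the form \(H\) in \eqref{eq:homog} lies in
\(I_n^2\). Hence \(F\in I_n^2+(\tau-1)\). For \(n=m\), the ideal \(I_n^2\) is
generated by \((\det U)^2\), which gives the stated factorization.

If \(F\) is nonzero somewhere on the simplex, then so is \(H\), and \(H\) is a
nonzero form of degree \(\deg F\). Every monomial occurring in an element of
\(I_n^2\) has degree at least \(2n\), so \(\deg F\ge2n\).

Finally, \(\Gamma(U)=\det(UU^\top)\) is a nonnegative form of degree \(2n\)
that vanishes exactly when \(\rank U<n\). It therefore satisfies \eqref{eq:iz},
and it is positive at the distribution \(\frac1n(\Id\;\,0)\). The columns of a
channel \(T\) have Euclidean length at most one, so \(|\det T|\le1\) by
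Hadamard's inequality. Thus \(\Gamma(TU)=(\det T)^2\,\Gamma(U)\le\Gamma(U)\),
which is \eqref{eq:dpi}.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:zero} locates the boundary obstruction more precisely than the
\(C^1\) statement does. A measure satisfying \eqref{eq:dpi} and \eqref{eq:iz}
that is positive somewhere on a zero-row face must fail to have a gradient at
some point of that face. For Shannon mutual information the failure is visible
directly. An empty row that receives mass \(t\), distributed according to
\(v\), contributes \(t\) times the relative entropy of \(v\) with respect to
the column marginal, and this is not affine in \(v\).

The exponent two plays no special part in the algebra. If all partial
derivatives of order less than \(k\) vanish at the rank-deficient matrices,
division by \(\det(T+s\,\Id)^k\) and the same projection give membership in
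\(I_n^k\). The projection does use positivity of the inner product. Unlike the
straightening law, it therefore says nothing in positive characteristic, which
the application does not require.

\section*{AI methodologies}
The proofs and the text of this paper were produced by an AI model, and they
have not been formally verified. The Lean development reported
in~\cite{Kong26} concerns the original proofs.

\begin{thebibliography}{99}

\bibitem{ABCHVW26}
A.~Aznag, R.~Bowers, R.~Cummings, J.~Hartline, M.~vonAllmen, and B.~Waggoner.
\newblock Sample complexity of peer prediction.
\newblock arXiv:2608.16838, 2026.

\bibitem{BV88}
W.~Bruns and U.~Vetter.
\newblock \emph{Determinantal Rings}.
\newblock Lecture Notes in Mathematics 1327, Springer, 1988.

\bibitem{CK24}
X.~Cheng and Y.~Kim.
\newblock On the monotonicity of information measures.
\newblock arXiv:2404.15158, version of November 2026.

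\bibitem{DEP80}
C.~De~Concini, D.~Eisenbud, and C.~Procesi.
\newblock Young diagrams and determinantal varieties.
\newblock \emph{Inventiones Mathematicae}, 56:129--165, 1980.

\bibitem{Fischer18}
E.~Fischer.
\newblock \"Uber die Differentiationsprozesse der Algebra.
\newblock \emph{Journal f\"ur die reine und angewandte Mathematik},
148:1--78, 1918.

\bibitem{Kong20}
Y.~Kong.
\newblock Dominantly truthful multi-task peer prediction with a constant number
of tasks.
\newblock In \emph{Proceedings of the ACM--SIAM Symposium on Discrete
Algorithms (SODA)}, 2020.

\bibitem{Kong26}
Y.~Kong.
\newblock Limits of finite-sample dependence measures under data processing
inequality.
\newblock arXiv:2606.14225, 2026.

\bibitem{KP96}
H.~Kraft and C.~Procesi.
\newblock \emph{Classical Invariant Theory: A Primer}.
\newblock Lecture notes, 1996.

\bibitem{Reznick92}
B.~Reznick.
\newblock Sums of even powers of real linear forms.
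\newblock \emph{Memoirs of the American Mathematical Society}, 96(463), 1992.

\bibitem{Trung79}
N.~V. Trung.
\newblock On the symbolic powers of determinantal ideals.
\newblock \emph{Journal of Algebra}, 58:361--369, 1979.

\bibitem{Weyl39}
H.~Weyl.
\newblock \emph{The Classical Groups: Their Invariants and Representations}.
\newblock Princeton University Press, 1939.

\end{thebibliography}
\end{document}
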